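# When does a Lévy process on a compact Lie group converge uniformly to Haar measure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao proved existence of $L^2$ densities and uniform convergence to Haar measure for Lévy processes on a compact connected Lie group. He assumed a bracket-generating Gaussian part, together with symmetry or finiteness conditions. We replace these assumptions by a necessary and sufficient condition, valid for all processes of positive index. On a simple group this class contains every process with a nonzero Gaussian part and every process with polynomially many small jumps, even in a single direction. On semisimple groups the condition involves the generator in only one fixed finite-dimensional representation. We also characterize smoothness, determine up to a constant factor the time at which an $L^2$ density appears, and find the exact order of convergence. For arbitrary Lévy processes on semisimple groups, our necessary condition and our sufficient condition for smoothness differ only in the power of a logarithm.

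## 1. Introduction

Let $G$ be a nontrivial compact connected Lie group with Lie algebra $\mathfrak g$. Let $g_t$ be a Lévy process in $G$ with $g_0=e$, laws $\mu_t$, and generator
$$Lf(g)=\tfrac12\sum_{j\ge1}Y_j^2f(g)+Y_0f(g)+\int\big[f(gh)-f(g)-x(h)f(g)\big]\,\Pi(dh).$$
Here $x:G\to\mathfrak g$ is smooth and equals $\log$ near $e$, and elements of $\mathfrak g$ act as left invariant vector fields. We write $p_t$ for the density of $\mu_t$ with respect to normalized Haar measure, when it exists.

### 1.1. Known results

Let (H) be the condition that $Y_1,Y_2,\dots$ generate $\mathfrak g$. Liao [L] proved that $p_t\in L^2$ for $t>0$, and that $p_t\to1$ uniformly, in three cases:

- the $Y_j$, $j\ge 1$, span $\mathfrak g$ and $\Pi$ is finite;
- (H) holds and $\mu_t$ is invariant under inversion;
- (H) holds and $\mu_t$ is invariant under conjugation.

In the last two cases he obtained two-sided exponential bounds.

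Later work gives other sufficient conditions. Liao and Wang [LW] and Applebaum [A2] treat invariant processes, using spherical functions or characters. Picard and Savona [PS] prove smoothness without a Gaussian part when the small jumps satisfy two-sided stable-type bounds in every direction. Hörmander theorems for equations with jumps, such as [C, HPZ], make regularity or scaling assumptions on the jumps. Applebaum [A1, A3] characterizes $L^2$ and smooth densities by the decay of all Fourier coefficients, which leaves the problem of estimating those coefficients.

Logarithmic conditions for densities on Euclidean space go back to Hartman and Wintner [HW]; see also [BK]. For random walks on compact semisimple groups, spectral gaps are known under algebraic or Diophantine hypotheses [BG, BS, HS], and polylogarithmic bounds are known in general [V].

### 1.2. The criterion

Write $\mathfrak g=\mathfrak z\oplus\mathfrak k$, where $\mathfrak z$ is the centre and $\mathfrak k=\bigoplus_i\mathfrak k_i$ is the sum of the simple ideals. Put $d=\dim\mathfrak k$. Fix an invariant inner product that equals minus the Killing form on $\mathfrak k$. Let $P_i$ be the orthogonal projection onto $\mathfrak k_i$. We regard $\operatorname{Ad}g$ as an operator on $\mathfrak k$.

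Let $E$ be the space of symmetric operators $u$ on $\mathfrak k$ with $\operatorname{tr}(P_iu)=0$ for all $i$, with the Hilbert–Schmidt norm. It carries the orthogonal representation
$$\rho(g)u=(\operatorname{Ad}g)\,u\,(\operatorname{Ad}g)^{-1}.$$
For $SU(2)$ and $SO(3)$, this is the five-dimensional irreducible representation.

For a finite-dimensional representation $\sigma$, put $\sigma(L)=(L\sigma)(e)$. For a finite measure $0\le\nu\le\Pi$, *deleting the jumps* $\nu$ gives the Lévy generator
$$L_\nu f(g)=Lf(g)-\int[f(gh)-f(g)]\,\nu(dh).$$
Taking infima over such $\nu$, with $\inf\emptyset=\infty$, define the nonincreasing functions
$$N(\varepsilon)=\inf\{\nu(G):\ |\rho(L_\nu)u|\le\varepsilon\text{ for some unit }u\in E\},$$
$$F(\varepsilon)=\inf\{\nu(G):\ \|\operatorname{Ad}(L_\nu)P_i\|_{HS}\le\varepsilon\text{ for some }i\}.$$
Thus $N$ is the rate of jumps that must be deleted to make the process almost fix a vector of $E$. Similarly, $F$ is the rate needed to almost stop it in a simple factor. Set
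$$\kappa=\liminf_{\varepsilon\to0}\frac{N(\varepsilon)}{\log(1/\varepsilon)}\in[0,\infty].$$

We say that the process has *positive index* if

**(P)** for some $\alpha\in(0,1]$, we have $F(\varepsilon)\ge\varepsilon^{-\alpha}$ for all small $\varepsilon$.

Put $|h|_i=\|(\operatorname{Ad}h-I)P_i\|_{HS}$. We check in Section 7 that (P) holds if, for each $i$, at least one of the following holds:

- **(P1)** $P_iY_j\neq0$ for some $j\ge1$.
- **(P2)** $\int\min(1,r^{-2}|h|_i^2)\,\Pi(dh)\ge r^{-\beta}$ for some $\beta>0$ and all small $r$.
- **(P3)** The projection of the process to the $i$th simple factor has finite variation and nonzero drift.

The abelian part of the problem is explicit. For a one-dimensional character $\chi$ of $G$, put
$$\psi(\chi)=\tfrac12\sum_{j\ge1}|d\chi(Y_j)|^2+\int(1-\operatorname{Re}\chi)\,d\Pi,\qquad \Theta(t)=\sum_\chi e^{-2t\psi(\chi)}.$$
Define
$$t_{\rm ab}=\inf\{t>0:\Theta(t)<\infty\},\qquad t_*=\inf\{t>0:\mu_t\text{ has an }L^2\text{ density}\}.$$
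If $G$ is semisimple, then $t_{\rm ab}=0$.

### 1.3. New results

**Theorem 1.**

1. Every Lévy process satisfies $t_*\ge\max\{t_{\rm ab},\,1/(4\kappa)\}$.
2. Under (P), $t_*\le t_{\rm ab}+C/\kappa$, where $C$ depends only on $G$ and $\alpha$.
3. Suppose $t_*<t_0<\infty$. For $t\ge2t_0$, the Fourier series of $p_t$ converges absolutely and uniformly, and
$$\|p_t-1\|_q\asymp t^{m-1}e^{-\lambda t}\qquad(1\le q\le\infty).$$
Here $-\lambda<0$ is the largest real part of an eigenvalue of $U(L)$, over all nontrivial irreducible $U$. The integer $m$ is the largest size of a Jordan block with that real part.

In particular, **under (P) the following are equivalent:**

- (a) $\kappa>0$ and $t_{\rm ab}<\infty$;
- (b) some $\mu_t$ has a density in some $L^q$ with $q>1$;
- (c) $\mu_t$ has a continuous density for large $t$, and $\|p_t-1\|_\infty\to0$ exponentially.

**Theorem 2.** Suppose that $G$ is semisimple or, more generally, that for some $\beta\in(0,2]$ we have $\psi(\chi)\ge|d\chi|^\beta$ for all but finitely many $\chi$.

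1. Under (P), $\mu_t$ has a $C^\infty$ density for every $t>0$ if and only if $\kappa=\infty$.
2. For an arbitrary Lévy process, $\kappa=\infty$ is still necessary. It is sufficient that $N(\varepsilon)\ge(\log(1/\varepsilon))^{75}$ for all small $\varepsilon$.

**Theorem 3.** Let $G$ be semisimple and assume (P). The transition semigroup decays exponentially in operator norm on the mean-zero subspace of $L^2(G)$ if and only if the process is not confined to a proper closed subgroup.

**Corollary 4.** Assume either of the following.

- (H) holds, with arbitrary drift and Lévy measure.
- $\Pi$ has a finite first moment, and no proper subalgebra containing all $Y_j$, $j\ge 1$, is stable under $\operatorname{ad}b$, where $b=Y_0-\int x\,d\Pi$.

Then $p_t$ is smooth for all $t>0$, and Theorem 1(3) holds for every $t_0>0$.

The first case already contains all three of Liao's cases. In his two invariant cases $U(L)$ is Hermitian or scalar, so $m=1$. Section 7 shows that $m>1$ occurs under (H), and that $0<t_*<\infty$ occurs under (P).

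I know of no earlier necessary and sufficient condition of this kind. The exponent 75 is not optimized, and I do not know whether (P) can be dropped from Theorem 1(2).

The one deep external input is the product theorem of He and de Saxcé, stated in Section 3.

## 2. Preliminaries

Constants $c,C>0$ depend only on $G$, and on $\alpha$ when (P) is assumed. Constants $C_L$, and thresholds implicit in "large" and "small", may also depend on the process.

For a unitary or orthogonal representation $\sigma$, we have $\sigma(\mu_t):=\mathbf E\,\sigma(g_t)=e^{t\sigma(L)}$. The formula for $L$ gives
$$-2\operatorname{Re}\langle\sigma(L)v,v\rangle=\sum_{j\ge1}|d\sigma(Y_j)v|^2+\int|\sigma(h)v-v|^2\,\Pi(dh).\tag{1}$$
The same identity holds for $L_\nu$, with $\Pi-\nu$ in place of $\Pi$.

Let $\mu_t^\nu$ be the laws generated by $L_\nu$. The original process is recovered by interlacing independent jumps at rate $\nu(G)$, so
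$$\mu_t\ge e^{-t\nu(G)}\mu_t^\nu.\tag{2}$$

Let $K=\operatorname{Ad}G=\prod_iK_i\subset SO(\mathfrak k)$, with projections $\operatorname{pr}_i$ onto the simple factors. For $k\in K$, put $|k|=\|k-I\|_{HS}$ and $|k|_i=\|(k-I)P_i\|_{HS}$. Functions on $K$ are also regarded as functions on $G$.

We identify $X\in\mathfrak k$ with $\operatorname{ad}X$. Then $|X|=\|X\|_{HS}$ and $|[X,X']|\le|X||X'|$. The bi-invariant distance $\|k-k'\|_{HS}$ is at most the Riemannian distance and is comparable to it.

The invariant symmetric operators on $\mathfrak k$ are the linear combinations of the $P_i$. Hence $E$ has no nonzero invariant vector. By compactness and the spectral theorem, unit vectors $u\in E$ satisfy
$$\max_{|X|=1}|d\rho(X)u|\ge c,\qquad |\rho(\exp X)u-u|\ge\tfrac12|d\rho(X)u|\quad\text{if }\|d\rho(X)\|\le1.\tag{3}$$
Also $|\rho(k)u-u|\le2|k|$. For each $i$ there are unit vectors $u\in E$ with $u=P_iuP_i$, and for these $|\rho(k)u-u|\le2|k|_i$.

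Call $S\subset K$ **$r$-trapped** if some unit $u\in E$ satisfies $|\rho(k)u-u|\le r$ for all $k\in S$.

**Lemma 5 (deleting jumps).** Let $\sigma$ be an orthogonal representation, $u$ a vector, $r>0$ and $Q\ge0$. Suppose that $\mathbf P(|\sigma(g_s)u-u|>r)\le Qs$ for all $s>0$. Then some $\nu\le\Pi$ satisfies
$$\nu(G)\le Q,\qquad |\sigma(L_\nu)u|\le100\,(1+Q+\|\sigma(L)\|)\,r.$$

*Proof.* The function $\phi(g)=|\sigma(g)u-u|$ is subadditive and invariant under inversion. Let $\nu$ be the restriction of $\Pi$ to the open set $\{\phi>r\}$. For smooth $0\le f\le1$ supported in this set, $\Pi(f)=\lim_{s\to0}\mu_s(f)/s\le Q$. Hence $\nu(G)\le Q$.

Let $y_s$ have generator $L_\nu$. Its jumps satisfy $\phi\le r$. Put $Q'=1+Q+\|\sigma(L)\|$ and $s_0=1/(10Q')$. By (2),
$$\mathbf P(\phi(y_s)>r)\le Qse^{Qs}<\tfrac18\qquad(s\le s_0).$$
Let $\zeta=\inf\{s:\phi(y_s)>3r\}$. When $\zeta$ is finite, $3r\le\phi(y_\zeta)\le4r$. The strong Markov property gives $\frac78\mathbf P(\zeta\le s_0)\le\mathbf P(\phi(y_{s_0})>r)$, so $\mathbf P(\zeta\le s_0)\le\frac17$.

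Restarting at successive exit times gives $\mathbf P(\phi(y_{s_0})>4nr)\le7^{-n}$. Therefore $\mathbf E\phi(y_{s_0})\le5r$.

Let $B=\sigma(L_\nu)$. Since $s_0\|B\|\le1/5$, the exponential series gives
$$\tfrac12s_0|Bu|\le|(e^{s_0B}-I)u|\le5r.\qquad\square$$

In particular, for a Borel set $S\subset K$,
$$S\text{ is }r\text{-trapped and }\mathbf P(\operatorname{Ad}g_s\notin S)\le Qs\text{ for all }s\quad\Longrightarrow\quad N\big(C_L(1+Q)r\big)\le Q.\tag{4}$$

The next lemma is a variant of the escape from subvarieties of Eskin–Mozes–Oh and de Saxcé [S]. Put $\theta=2^{-d-2}$.

**Lemma 6 (escape).** Let $\gamma>0$ be small, and let $S=S^{-1}\subset K$ contain $I$. Let $X,\xi\in\mathfrak k$ satisfy $|X|\le1=|\xi|$. Suppose that $|P_i\xi|^2\ge1/d$ and $|P_iX|\ge\gamma^\theta$ for some $i$. If $|\langle kX,\xi\rangle|\le\gamma$ for all $k\in S^d$, then $S$ is $\gamma^\theta$-trapped.

*Proof.* Define seminorms $q_j(w)=\sup_{k\in S^{d-j}}|\langle kX,w\rangle|$. They satisfy $q_{j+1}(kw)\le q_j(w)$ for $k\in S$. Put $\gamma_0=\gamma$ and $\gamma_{j+1}=3\sqrt{\gamma_j}$. Then $\gamma_j\le9\gamma^{8\theta}$ for $j\le d-1$.

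Starting from $W_0=\mathbb R\xi$, we construct subspaces $W_j$ of dimension $j+1$ on which $q_j\le\gamma_j|\cdot|$. If $\operatorname{dist}(kw,W_j)>\sqrt{\gamma_j}$ for some $k\in S$ and unit $w\in W_j$, put $W_{j+1}=W_j+\mathbb Rkw$. The unit normal to $W_j$ in $W_{j+1}$ has $q_{j+1}\le2\gamma_j/\sqrt{\gamma_j}$. So the required bound holds on $W_{j+1}$.

The construction stops at some $j\le d-1$. The orthogonal projection $R$ onto the last subspace satisfies
$$R\xi=\xi,\qquad |RX|\le9\gamma^{8\theta},\qquad \|kRk^{-1}-R\|_{HS}\le C\gamma^{4\theta}\quad(k\in S).$$
Its component in $E$ is $u=R-\sum_lc_lP_l$, where $c_l=\operatorname{tr}(P_lR)/\dim\mathfrak k_l$. Since $c_i\ge|P_i\xi|^2/d\ge d^{-2}$,
$$|u|\ge|uX|\ge d^{-2}\gamma^\theta-9\gamma^{8\theta}.$$
Thus $S$ moves $u/|u|$ by at most $C\gamma^{3\theta}\le\gamma^\theta$. $\square$

## 3. Slowly decaying Fourier coefficients

Let $U$ be an irreducible unitary representation of dimension $D=d_U$. Define
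$$\Psi=\Psi(U)=\min\{|(U(L)-\mathrm ia)v|:\ a\in\mathbb R,\ |v|=1\}.$$
The following is a weak form of Wei's resolvent estimate [W].

**Lemma 7.** $\|U(\mu_t)\|\le2e^{-t\Psi/10}$.

*Proof.* Assume $\Psi>0$. Put $B=U(L)$ and $T=2\pi/\Psi$. For a unit vector $v$, let $w(t)=\sin(\pi t/T)e^{tB}v$ on $[0,T]$, extended by zero. Plancherel's theorem gives $\Psi\|w\|_{L^2}\le\|w'-Bw\|_{L^2}$. Since $|e^{tB}v|$ is nonincreasing, it follows that $\Psi|e^{TB}v|\le\pi/T$. Hence $\|e^{TB}\|\le1/2$. Now iterate, using $\log2/(2\pi)>1/10$. $\square$

Fix $a$ and $v$ attaining the minimum $\Psi$, and set
$$\ell(g)=\|U(g)vv^*U(g)^{-1}-vv^*\|=\big(1-|\langle U(g)v,v\rangle|^2\big)^{1/2}.$$
The centre acts by scalars, so $\ell$ is a function on $K$. It is subadditive and invariant under inversion, and so is $\bar\ell(k)=\ell(k)+|k|$.

We have $|e^{s(U(L)-\mathrm ia)}v-v|\le s\Psi$, and hence $\mathbf E|\langle U(g_s)v,v\rangle|\ge1-s\Psi$. Also $\mathbf E|g_s|^2=2\operatorname{tr}(I-e^{s\operatorname{Ad}(L)})\le C_Ls$. Therefore
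$$\mathbf E\,\ell(g_s)^2\le2\Psi s,\qquad\mathbf E\,\bar\ell(g_s)^2\le(4\Psi+C_L)s\qquad(s>0).\tag{5}$$

By $\mathfrak{sl}_2$ theory, every weight of $U$ pairs with every coroot to an integer of modulus less than $D$. Hence
$$\ell(\exp X)\le\|dU(X)\|\le CD|X|\qquad(X\in\mathfrak k).\tag{6}$$

Let $\mathcal N(A,r)$ be the least number of Riemannian $r$-balls covering $A$. The following is [HS, Theorem 1.2] for the group $K$, whose closed connected normal subgroups are the subproducts of $\prod K_i$.

**Product theorem (He–de Saxcé).** There is a neighbourhood $\mathcal O$ of $I$ in $K$ with the following property. For each $\beta>0$ there is $\tau>0$ such that, for small $\delta$, we have $\mathcal N(A^3,\delta)\ge\delta^{-\tau}\mathcal N(A,\delta)$ whenever $A\subset\mathcal O$ satisfies:

- (i) $\mathcal N(A,\delta)\le\delta^{-d+\beta}$;
- (ii) $\mathcal N(\operatorname{pr}_iA,r)\ge\delta^\tau r^{-\beta}$ for all $i$ and all $r\ge\delta$;
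- (iii) for each proper closed connected subgroup $H$, some point of $A$ is at distance more than $\delta^\tau$ from $H$.

As in the Bourgain–Gamburd method [BG], we play this growth against the large dimension of $U$.

**Lemma 8.** Let $0<\beta\le1/4$, and let $\tau$ be as above. Fix $\eta>0$ sufficiently small in terms of $G$ and $\beta$, and let $A=\{\bar\ell\le\eta\}\subset K$. Suppose that $D$ is large and that
$$\mathcal N(\operatorname{pr}_iA,r)\ge r^{-\beta}\qquad\text{for all $i$ and all }D^{-2}\le r\le D^{-\tau}.\tag{7}$$
Then $A$ is $D^{-\tau}$-trapped.

*Proof.* Put $\delta=D^{-2}$. Schur orthogonality gives $\int_K(1-\ell^2)=1/D$, so $\{\ell\le1/2\}$ has measure at most $2/D$. By (6), this set contains the $\delta$-neighbourhood of $\{\ell\le1/4\}$. Hence
$$\mathcal N(\{\ell\le1/4\},\delta)\le C\delta^{-d+1/2}\le\delta^{-d+\beta}.$$

Fix an integer $n>d/\tau$. Take $\eta$ so small that $3^n\eta\le1/4$ and $\{|k|\le3^n\eta\}\subset\mathcal O$. The increasing sets $A^{3^j}$, $0\le j\le n$, lie in $\mathcal O$ and satisfy (i). They satisfy (ii) by (7), because (ii) is trivial for $r>D^{-\tau}$.

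If $A$ satisfied (iii), then $n$ applications of the product theorem would give $\mathcal N(A^{3^n},\delta)>\delta^{-d}$, contradicting (i). So $A$ lies within $\delta^\tau$ of a proper closed connected subgroup $H$.

This subgroup fixes a unit vector of $E$. If its Lie algebra $\mathfrak h$ is not an ideal, normalize the $E$-component of the orthogonal projection onto $\mathfrak h$. If $\mathfrak h$ is an ideal, then $H$ acts trivially on some $\mathfrak k_i$, and any unit $u\in E$ with $u=P_iuP_i$ will do. The set $A$ moves this vector by at most $2\delta^\tau\le D^{-\tau}$. $\square$

## 4. The main estimate

**Proposition 9.** Under (P), every irreducible $U$ of sufficiently large dimension $D$ satisfies
$$\Psi(U)\ge c\min\{N(D^{-c}),\,D^c\}.$$

*Proof.* Take $\tau,\eta,A$ from Lemma 8 with $\beta=\alpha/20$. Choose $\eta$ so small that $|k|\le\eta$ implies $|\log k|\le1$ and $\|d\rho(\log k)\|\le1$. Put $\gamma=D^{-\tau/2}$ and $r_0=\gamma^\theta$. We may assume that $\Psi\le r_0^{-\alpha/12}$.

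*Step 1. For each $i$ and each $0<r\le r_0$, there is $h\in K$ with*
$$|h|_i>r,\qquad\bar\ell(h)\le r^{\alpha/10}.\tag{8}$$

Put $Q=r^{-\alpha/3}$, and suppose that $\mathbf P(|g_s|_i>r)\le Qs$ for all $s$. Apply Lemma 5 to left multiplication by $\operatorname{Ad}g$ on $\operatorname{End}\mathfrak k$, with $u=P_i$. Since $C_L(1+Q)r\le r^{1/2}$, we get $F(r^{1/2})\le r^{-\alpha/3}$. This contradicts (P).

Hence $\mathbf P(|g_s|_i>r)>Qs$ for some $s$. By (5), some $h$ with $|h|_i>r$ satisfies
$$\bar\ell(h)^2\le(4\Psi+C_L)/Q\le C_Lr^{\alpha/4}\le r^{\alpha/5}.$$

*Step 2. The set $A$ is $D^{-\tau}$-trapped.*

Let $r\le D^{-\tau}$. Take $h$ from (8), with $2r$ in place of $r$. The powers $h^j$, $0\le j\le r^{-\beta}$, have $\bar\ell\le2r^{\alpha/20}\le\eta$, so they lie in $A$.

For $1\le j\le r^{-\beta}$, each rotation angle of $h$ multiplied by $j$ is less than $\pi$. Therefore $|h^j|_i\ge|h|_i>2r$. The projections of these powers to $K_i$ are thus more than $2r$ apart. This proves (7), and Lemma 8 applies.

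*Step 3. The set $S=\{\ell\le\eta/(4d)\}$ is $r_0$-trapped.*

Let $u$ be the unit vector supplied by Step 2. By (3), $|d\rho(X)u|\le2D^{-\tau}$ for $X\in\log A$. Let $\xi$ be a unit singular vector of the map $X\mapsto d\rho(X)u$ for its largest singular value. That value is at least $c$ by (3), so
$$|\langle X,\xi\rangle|\le CD^{-\tau}\le\gamma\qquad(X\in\log A).$$

Choose $i$ with $|P_i\xi|^2\ge1/d$, and take $h=\exp X$ from (8) with $r=r_0$. Then $|P_iX|\ge|h|_i>\gamma^\theta$ and $\bar\ell(h)\le\eta/2$. For $k\in S^d$,
$$\bar\ell(khk^{-1})\le2\ell(k)+\bar\ell(h)\le\eta.$$
So $kX\in\log A$, and Lemma 6 proves the claim.

*Conclusion.* By (5), $\mathbf P(\operatorname{Ad}g_s\notin S)\le Qs$, now with $Q=32d^2\eta^{-2}\Psi$. Since $C_L(1+Q)r_0\le r_0^{1/2}$, implication (4) gives
$$N(D^{-\tau\theta/4})\le32d^2\eta^{-2}\Psi.\qquad\square$$

## 5. Arbitrary Lévy processes

Without (P), the long progressions of Step 2 are unavailable. We instead produce elements of every small size by iterated commutators, an idea taken from the Solovay–Kitaev algorithm (compare [V]).

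**Proposition 10.** If $N(\varepsilon)\ge(\log(1/\varepsilon))^{75}$ for small $\varepsilon$, then $\Psi(U)\ge(\log D)^2$ for large $D=d_U$.

*Proof.* Suppose that $D$ is large and $\Psi<(\log D)^2$. Define $\Gamma$ by $2^{\Gamma^5}=D^2$, so that $\Psi\le\Gamma^{10}$. Put
$$S=\{\bar\ell\le\Gamma^{-32}\},\qquad\gamma=2^{-\Gamma/2}.$$
By (5), $\mathbf P(\operatorname{Ad}g_s\notin S)\le5\Gamma^{74}s$. If $S$ were $\gamma^\theta$-trapped, (4) would give $N(\gamma^{\theta/2})\le5\Gamma^{74}$, contrary to the hypothesis. Thus
$$S\text{ is not }\gamma^\theta\text{-trapped}.\tag{9}$$

Fix $i$. We record two consequences of (9).

- **(α)** Some $k\in S$ has $|k|_i\ge2^{-\Gamma}$.
- **(β)** For nonzero $X,X'\in\mathfrak k_i$, some $k\in S^d$ satisfies $|[X,kX']|\ge2^{-\Gamma}|X||X'|$.

For (α), apply (9) to a unit $u=P_iuP_i$. For (β), choose a unit $Z$ with $|[X,Z]|\ge|X|/\sqrt d$. Apply Lemma 6 to the normalizations of $X'$ and $[X,Z]$. It gives $k\in S^d$ with
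$$|\langle[X,kX'],Z\rangle|=|\langle kX',[X,Z]\rangle|\ge\gamma|X||X'|/\sqrt d.$$

We also use the following estimate for small $X,Y$:
$$\log(e^Xe^Ye^{-X}e^{-Y})=[X,Y]+O\big((|X|+|Y|)\,|[X,Y]|\big).\tag{10}$$
It follows from the matrix identity
$$e^Xe^Y-e^Ye^X=\int_0^1\!\!\int_0^1e^{sX}e^{tY}[X,Y]e^{(1-t)Y}e^{(1-s)X}\,ds\,dt.$$

*Step 1: ladders.* The *depth* of $0\ne X\in\mathfrak k_i$ is $\log_2(1/|X|)$. Say that $X$ has *level* $n$ if $\exp X\in\operatorname{pr}_i(S^{4d\cdot5^n})$. If $X,X'$ are small and have level $n$, and $k\in S^d$, then the logarithm of the commutator of $\exp X$ and $\exp(kX')$ has level $n+1$.

A *ladder* of length $J$, depth $a\ge\Gamma^2$ and level $n$ consists of a vector $X$ of depth $a$ and *rungs* $X_0,\dots,X_J$ of level $n$, such that
$$|X_j-2^{-j}X|\le\epsilon_n2^{-j}|X|,\qquad\epsilon_n=4^{n\Gamma}2^{-\Gamma^2}.$$
A ladder of level $n$ also has every higher level. We only use $n\le11\log_2\Gamma+2$, so $\epsilon_n=o(1)$ uniformly.

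Two ladders of level $n$, with data $(X,J,a)$ and $(X',J',a')$, can be *combined*. Choose $k$ by (β), and use $[X,kX']$ as the new vector. As rung number $j+j'$, use the logarithm of the commutator of $\exp X_j$ and $\exp(kX'_{j'})$. By (10) and (β), its relative error is at most $C2^\Gamma(\epsilon_n+2^{-\Gamma^2})\le\epsilon_{n+1}$. The result is a ladder with
$$\text{length }J+J',\qquad\text{depth in }[a+a',\,a+a'+\Gamma],\qquad\text{level }n+1.\tag{11}$$

*Step 2: a supply of ladders.* By (α), there is a vector $Z$ of level $0$ with $2^{-\Gamma}\le|Z|\le2\Gamma^{-32}$. Replace $Z$ by the logarithm of the commutator of $\exp Z$ and $\exp(kZ)$, with $k$ from (β). By (10), this changes its depth from $a$ to a number in $[2a-1,\,2a+\Gamma+1]$. After at most $2\log_2\Gamma$ such steps, the depth lies in $[\Gamma^2+1,\,3\Gamma^2]$.

The rungs $2Z,Z$ now form a ladder $\Lambda_0$ of length $1$ and level at most $2\log_2\Gamma+1$. For $m\le3\log_2\Gamma$, let $\Lambda_{m+1}$ be the combination of $\Lambda_m$ with itself. Then $\Lambda_m$ has length $2^m$. Let $a_m$ be its depth, and put $\bar a_m=a_m+\Gamma$. By (11),
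$$\bar a_m<\bar a_{m+1}\le2\bar a_m,\qquad2^m\Gamma^2\le\bar a_m\le2^{m+2}\Gamma^2.$$

*Step 3: elements of every size.* Let $32\Gamma^4\le z\le\Gamma^5$. Start with the ladder $\Lambda_m$ for which $4\Gamma^2\le2^m<8\Gamma^2$. Its depth is at most $z$. Write $\Delta$ for $z$ minus the depth of the current ladder.

While $\Delta\ge\bar a_0$, combine the current ladder with $\Lambda_m$, where $m$ is now the largest index with $\bar a_m\le\Delta$. Then $m\le3\log_2\Gamma$ and $\Delta<2\bar a_m$. By (11), the new value of $\Delta$ lies between $0$ and $\Delta/2+\Gamma\le\Delta/\sqrt2$.

The procedure therefore stops within $6\log_2\Gamma+1$ steps, at a level at most $11\log_2\Gamma+2$. At that point $0\le\Delta<4\Gamma^2$, and the length is at least $4\Gamma^2$. Let $h_z$ be the exponential of rung number $\lfloor\Delta\rfloor$. Then
$$2^{-z-1}\le|h_z|\le2^{-z+2}.$$
Since $11\log_25<26$, the element $h_z$ is the projection to $K_i$ of a product of at most $\Gamma^{26}$ elements of $S$.

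*Step 4: a Cantor set.* Take $\tau,\eta,A$ from Lemma 8 with $\beta=1/6$. Let $D^{-2}\le r\le D^{-\tau}$, and put $R=\log_2(1/r)\in[\tau\Gamma^5/2,\,\Gamma^5]$. The interval $[32\Gamma^4,R-4]$ contains at least $R/6$ multiples $z$ of $5$. Form all products $\prod_zh_z^{e_z}$ with $e_z\in\{0,1\}$, in increasing order of $z$.

Each such product is the projection of an element with $\bar\ell\le\Gamma^5\Gamma^{26}\Gamma^{-32}\le\eta$. So it lies in $\operatorname{pr}_iA$. By bi-invariance, two products whose exponents first differ at $z$ are at distance at least
$$2^{-z-1}-2^{-z+2}/31>2^{-z-2}>2r.$$

This proves (7) for every $i$. By Lemma 8, the set $A\supset S$ is $D^{-\tau}$-trapped. Since $D^{-\tau}\le\gamma^\theta$, this contradicts (9). $\square$

## 6. Proofs of the theorems

By the Peter–Weyl theorem, $\mu_t$ has an $L^2$ density exactly when
$$\sum_Ud_U\|U(\mu_t)\|_{HS}^2<\infty.\tag{12}$$
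This sum is nonincreasing in $t$. Put
$$\omega=\lim_{n\to\infty}\ \inf_{d_U\ge n}\frac{\Psi(U)}{\log d_U},$$
so that $\omega=\infty$ for a torus. Under (P), Proposition 9 gives $\omega\ge c\kappa$. Under the hypothesis of Proposition 10, $\omega=\infty$.

### Theorem 1(1)

The sum $\Theta(t)$ is part of (12), so $t_*\ge t_{\rm ab}$.

For a unit $u\in E$ and small $r$, let $\Omega=\{g:|\rho(g)u-u|\le r\}$. By (3), the orbit of $u$ contains at least $c/r$ points that are more than $2r$ apart. The corresponding left translates of $\Omega$ are disjoint. Hence $\Omega$ has Haar measure at most $Cr$.

Suppose that $p_t\in L^2$ and $|\rho(L_\nu)u|\le\varepsilon$. Then
$$\int|\rho(g)u-u|^2\,d\mu_t^\nu=2\langle u-e^{t\rho(L_\nu)}u,u\rangle\le2t\varepsilon.$$
Take $r=2\sqrt{t\varepsilon}$. Markov's inequality, (2) and Cauchy–Schwarz give
$$\tfrac12e^{-t\nu(G)}\le\mu_t(\Omega)\le C\|p_t\|_2(t\varepsilon)^{1/4}.$$
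Thus $tN(\varepsilon)\ge\frac14\log(1/\varepsilon)-O(1)$, and so $t\kappa\ge1/4$. $\square$

### Theorem 1(2)

Assume $t_{\rm ab}<t<\infty$ and $\kappa>0$, and let $0<\omega'<\omega$. The image $\bar g_t$ of $g_t$ in the torus $G/[G,G]$ has a density $\bar p_t$ with $\|\bar p_t\|_2^2=\Theta(t)$. Apply Parseval's identity on this torus to the matrix function $y\mapsto\bar p_t(y)\,\mathbf E[U(g_t)\mid\bar g_t=y]$. This gives
$$\sum_\chi\|(\chi U)(\mu_t)\|_{HS}^2\le d_U\Theta(t).$$

Each irreducible $U$ restricts to an irreducible representation $V$ of $[G,G]$. Two representations with the same restriction differ by a character. By Lemma 7, for all but finitely many $V$, the terms with restriction $V$ contribute at most
$$4\,\Theta(t)\,d_V^{\,2-s\omega'/5}$$
to (12) at time $t+s$. Each remaining $V$ contributes at most $d_V^2\Theta(t)$.

By highest weight theory, at most $n^d$ of the $V$ have dimension at most $n$. So (12) is finite at time $t+s$ when $s=5(d+3)/\omega'$. Hence $t_*\le t_{\rm ab}+5(d+3)/\omega$, and $\omega\ge c\kappa$. $\square$

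### Theorem 1(3) and the equivalences

We follow the splitting argument of [L]. By (12), $\|U(\mu_{t_0})\|\to0$ as $U$ leaves finite sets.

Suppose that $U(L)v=\mathrm iav$ with $a$ real and $|v|=1$. By strict convexity, $U(g)v=e^{\mathrm iat_0}v$ for $\mu_{t_0}$-almost every $g$. This is a set of positive Haar measure, so by analyticity the identity holds on all of $G$. Taking $g=e$ shows that $v$ is invariant, and therefore $U$ is trivial.

It follows that $\lambda$ is positive and is attained, by only finitely many $U$.

For $t\ge2t_0$, the term of the Fourier series of $p_t$ indexed by $U$ is bounded uniformly on $G$ by
$$d_U\|U(\mu_{t_0})\|_{HS}^2\,\|U(\mu_{t-2t_0})\|.$$
This gives absolute and uniform convergence. The terms with $\|U(\mu_{t_0})\|\le e^{-2\lambda t_0}$ sum to $O(e^{-2\lambda t})$. The other nontrivial terms are finite in number, and are $O(t^{m-1}e^{-\lambda t})$ by Jordan normal form.

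Conversely, $\|p_t-1\|_1\ge\|e^{tU(L)}\|$ for every nontrivial $U$. A representation attaining both $\lambda$ and $m$ gives the lower bound. This proves part 3.

Parts 2 and 3 show that (a) implies (c), and (c) clearly implies (b). By Young's convolution inequality, (b) implies $t_*<\infty$. Part 1 then gives (a). $\square$

### Theorem 2

Necessity follows from Theorem 1(1). Under either sufficient condition, $\omega=\infty$.

Put $|U|=\max\{\|dU(X)\|:X\in\mathfrak g,\ |X|=1\}$. We claim that
$$\Psi(U)/\log|U|\to\infty\qquad\text{as }|U|\to\infty.$$
For representations with $d_U\ge|U|^{\beta/4}$, this follows from $\omega=\infty$.

Suppose that $d_U<|U|^{\beta/4}$. The differentials of characters form a full lattice in $\mathrm i\mathfrak z^*$. By (6), we can therefore write $U=\chi U_0$ with $|U_0|\le Cd_U$. For large $|U|$, this gives $|d\chi|\ge|U|/2$.

For a unit vector $v$,
$$|\chi(h)-1|\le|U(h)v-v|+|U_0(h)v-v|,$$
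and the analogous inequality holds for differentials. Apply (1) to a vector attaining $\Psi(U)$. We obtain
$$(|U|/2)^\beta\le\psi(\chi)\le2\Psi(U)+C_L|U_0|^2\le2\Psi(U)+C_L|U|^{\beta/2}.$$
This proves the claim.

By Lemma 7, for each $t>0$ the norm $\|U(\mu_t)\|$ decays faster than every power of $|U|$. The dimensions, and the number, of the representations with $|U|\le n$ grow polynomially in $n$. So the Fourier series of $\mu_t$ converges in $C^\infty(G)$. $\square$

### Theorem 3

If the process stays in a proper closed subgroup $H$, the semigroup fixes all right $H$-invariant functions. There is then no decay.

Suppose that the process is not so confined. If $U$ is nontrivial and $\Psi(U)=0$, then by (5) the process stays in the stabilizer of a line. That subgroup is proper, because $d_U>1$. Hence $\Psi(U)>0$ for every nontrivial $U$.

Similarly, $\rho(L)u=0$ would imply that $\rho(g_t)u=u$ almost surely. So the least singular value $s_0$ of $\rho(L)$ is positive. For unit $u$ we have $|\rho(L_\nu)u|\ge s_0-2\nu(G)$, and thus $N(\varepsilon)\ge s_0/4$ for $\varepsilon\le s_0/2$.

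Proposition 9 now bounds $\Psi(U)$ away from zero for all but finitely many $U$. Hence $\inf_{U\ne1}\Psi(U)>0$. The operator norm in question equals $\sup_{U\neq1}\|U(\mu_t)\|$, so Lemma 7 finishes the proof. $\square$

## 7. Checking the conditions

**Sufficient conditions for (P).** Suppose that $\|\operatorname{Ad}(L_\nu)P_i\|_{HS}\le\varepsilon$. By (1),
$$\sum_{j\ge1}|P_iY_j|^2+\int|h|_i^2\,d(\Pi-\nu)\le2\sqrt d\,\varepsilon.$$
Under (P1), this is impossible for small $\varepsilon$. Under (P2), it gives
$$\nu(G)\ge\int\min(1,|h|_i^2/\varepsilon)\,d\Pi-2\sqrt d\ge\varepsilon^{-\beta/2}-2\sqrt d.$$
Under (P3), let $b_i\ne0$ be the drift of the projected process. Then
$$|b_i|\le\varepsilon+\int|h|_i\,d(\Pi-\nu)\le\varepsilon+\int_{|h|_i\le\sqrt\varepsilon}|h|_i\,d\Pi+2\sqrt{d\varepsilon},$$
which is again impossible for small $\varepsilon$.

**Proof of Corollary 4.** In both cases the $Y_j$, $j\ge1$, lie in no proper ideal. So (P1) holds for every $i$, and $\psi(\chi)$ is at least a positive multiple of $|d\chi|^2$. It suffices to show that $N(\varepsilon)=\infty$ for small $\varepsilon$.

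Otherwise, there are measures $\nu_n$ and unit vectors $u_n\to u$ with $\rho(L_{\nu_n})u_n\to0$. By (1),
$$d\rho(Y_j)u=0\quad(j\ge1),\qquad\int|\rho(h)u_n-u_n|^2\,d(\Pi-\nu_n)\to0.$$
Under (H), this makes $u$ invariant, which is impossible.

In the second case, Cauchy–Schwarz gives, for every $r>0$,
$$\limsup_n\int|\rho(h)u_n-u_n|\,d(\Pi-\nu_n)\le2\int_{|h|\le r}|h|\,d\Pi.$$
The right side tends to $0$ with $r$. Hence $d\rho(b)u=0$ as well, and again $u$ is invariant. $\square$

In the following examples $G=SO(3)$, and $X_1,X_2,X_3$ are the standard generators of rotations.

**Example 1: all three regimes.** Let $0<w_n\le n$ and $w_n\to w\in[0,\infty]$. Consider
$$Lf(g)=\tfrac12X_3^2f(g)+\sum_{n\ge1}w_n\big[f(g\exp(e^{-n}X_1))-f(g)\big].$$
Here (P1) holds and (H) fails. Let the unit vector $u_0\in E$ span the kernel of $d\rho(X_3)$.

Deleting the first $(1+o(1))\log(1/\varepsilon)$ atoms and testing on $u_0$ gives $\kappa\le w$. Conversely, if $|\rho(L_\nu)u|\le\varepsilon$, then (1) forces $u$ to be close to $\pm u_0$. So $|d\rho(X_1)u|\ge c$, and (1) and (3) give
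$$\nu(G)\ge\sum_{n\le\frac12\log(1/\varepsilon)}w_n-C.$$
Thus $w/2\le\kappa\le w$, and we obtain:

- If $w=\infty$, the density is smooth at all positive times.
- If $0<w<\infty$, then $t_*\asymp1/w$.
- If $w=0$, there is never an $L^q$ density with $q>1$, although Theorem 3 gives a spectral gap.

**Example 2: no arithmetic obstruction.** Put $q_n=2^{2^n}$ and $M=\sum_nq_n^{1/2}(\delta_{2\pi/q_n}+\delta_{-2\pi/q_n})$. On the circle, the pure jump process with Lévy measure $M$ has $\psi(q_n)\to0$. It therefore never has a density. Examples of this type are due to Orey [O].

Now place $M$ on each of the subgroups $\exp(\mathbb RX_1)$ and $\exp(\mathbb RX_2)$. We have $M(|s|>r)\ge cr^{-1/4}$ for small $r$. Every unit $u\in E$ satisfies $\max_{j=1,2}|d\rho(X_j)u|\ge c$. By (1) and (3), $N(\varepsilon)\ge c\varepsilon^{-1/8}-C$. This purely atomic Lévy measure thus gives a smooth density at every positive time.

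**Example 3: the polynomial factor is needed.** The generator $L=X_1^2+\frac12X_2^2+\frac14X_3$ satisfies (H). In the three-dimensional representation it acts as
$$\begin{pmatrix}-1/2&-1/4&0\\ 1/4&-1&0\\0&0&-3/2\end{pmatrix},$$
which has a Jordan block of size $2$ at $-3/4$. In spin $l\ge2$, all eigenvalues have real part at most $-\frac12(l(l+1)-l^2)\le-1$. Hence $\|p_t-1\|_q\asymp te^{-3t/4}$ as $t\to\infty$.

## References

- [A1] D. Applebaum, Probability measures on compact groups which have square-integrable densities, *Bull. Lond. Math. Soc.* 40 (2008).
- [A2] D. Applebaum, Infinitely divisible central probability measures on compact Lie groups—regularity, semigroups and transition kernels, *Ann. Probab.* 39 (2011).
- [A3] D. Applebaum, Smoothness of densities on compact Lie groups, *Rend. Sem. Mat. Univ. Politec. Torino* 71 (2013).
- [BG] J. Bourgain, A. Gamburd, On the spectral gap for finitely-generated subgroups of SU(2), *Invent. Math.* 171 (2008).
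- [BK] S. Bodnarchuk, A. Kulik, Conditions for existence and smoothness of the distribution density for an Ornstein–Uhlenbeck process with Lévy noise, arXiv:0806.0442.
- [BS] Y. Benoist, N. de Saxcé, A spectral gap theorem in simple Lie groups, *Invent. Math.* 205 (2016).
- [C] T. Cass, Smooth densities for stochastic differential equations with jumps, arXiv:math/0702364.
- [HPZ] Z. Hao, X. Peng, X. Zhang, Hörmander's hypoelliptic theorem for nonlocal operators, arXiv:1901.06621.
- [HS] W. He, N. de Saxcé, Sum-product for real Lie groups, *J. Eur. Math. Soc.* 23 (2021); arXiv:1806.06375.
- [HW] P. Hartman, A. Wintner, On the infinitesimal generators of integral convolutions, *Amer. J. Math.* 64 (1942).
- [L] M. Liao, Lévy processes and Fourier analysis on compact Lie groups, *Ann. Probab.* 32 (2004).
- [LW] M. Liao, L. Wang, Lévy–Khinchin formula and existence of densities for convolution semigroups on symmetric spaces, *Potential Anal.* 27 (2007).
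- [O] S. Orey, On continuity properties of infinitely divisible distribution functions, *Ann. Math. Statist.* 39 (1968).
- [PS] J. Picard, C. Savona, Smoothness of the law of manifold-valued Markov processes with jumps, *Bernoulli* 19 (2013).
- [S] N. de Saxcé, A product theorem in simple Lie groups, *Geom. Funct. Anal.* 25 (2015).
- [V] P. Varjú, Random walks in compact groups, *Doc. Math.* 18 (2013).
- [W] D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, *Sci. China Math.* 64 (2021).
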